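\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\title{Unique Continuation for the Symmetries of\\ Arbitrary Star Products on Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Lie}{\mathcal L}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Frac}{\mathrm{Frac}\,}
\newcommand{\ls}{\mathrm{ls}}
\newcommand{\KK}{\mathbb K}
\newcommand{\DD}{\mathcal D}
\newcommand{\Sy}{\mathcal S}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi.)}
\newenvironment{PROOF}{\small{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{PROPOSITION}[LEMMA]{Proposition}
\newtheorem{THEOREM}[LEMMA]{Theorem}
\newtheorem{COROLLARY}[LEMMA]{Corollary}
\newtheorem{DEFINITION}[LEMMA]{Definition}
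\newtheorem{DEDUCTION}[LEMMA]{Deduction}
\newtheorem{EXAMPLE}[LEMMA]{Example}

\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary differential star product $\star$ on a connected symplectic manifold of dimension $2n$, and the smooth vector fields that are derivations of $\star$. For Fedosov star products these vector fields preserve a connection and are therefore rigid. We prove rigidity without a connection and without any assumption of naturality, homogeneity or analyticity. Such a vector field is determined by its $k$-jet at any one point, where $k$ depends only on $n$ and on the orders of the first two cochains. In particular, it cannot be flat at a point unless it is zero. Consequently these vector fields form a Lie algebra of dimension at most $n(2n+3)$. If the dimension exceeds $n(2n+1)$, then $\star$ is a Weyl--Moyal product up to a change of parameter. Both numbers are sharp. The main step is to show that the differential equation for the symmetries has no singularities. We apply the results to $\g$-invariant star products and quantum momentum mappings.
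\end{abstract}

\tableofcontents

\section{Introduction}

Symmetries have been part of deformation quantization since the work of Bayen, Flato, Fr\o nsdal, Lichnerowicz and Sternheimer \cite{BFFLS}. Arnal, Cortet, Molin and Pinczon \cite{ACMP} compared several notions of invariance, and Xu \cite{Xu} introduced quantum momentum mappings for star products that are invariant under a Lie algebra $\g$. Behind these notions lies the question of which vector fields can be derivations of a given star product.

For Fedosov's star products \cite{Fed} the answer is due to M\"uller-Bahns and Neumaier \cite{MN}. For suitably normalized data $(\nabla,\Omega,s)$, a symplectic vector field is a derivation if and only if it is affine for $\nabla$ and preserves $\Omega$ and $s$. Extending a result of Lichnerowicz \cite{Lic}, Gutt and Rawnsley \cite{GR} showed that a star product determines a symplectic connection whenever its first two cochains have order at most one and two, respectively, in each argument. In all these cases the symmetries are affine vector fields. Hence they satisfy unique continuation and form a Lie algebra of finite dimension (cf.\ the reviews \cite{Ste,Gut}). For a general differential star product this argument is not available, because an equivalence transformation of high order hides the connection. Tang \cite{Tan} treated general star products for one nilpotent Lie algebra acting on $\mathbb R^2$ and showed that none of them is invariant.

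In the present paper we extend the rigidity that results from the theorem of \cite{MN} to all differential star products. Firstly, we prove that a smooth symmetry is determined by a finite jet at any point. This excludes symmetries that vanish on an open set, which no consideration of Taylor series alone can detect. Secondly, we obtain the sharp bound for the dimension of the symmetry algebra and the sharp gap below it. The statements are Theorems \ref{MainTheo} and \ref{GapTheo}. We obtain determination by the $1$-jet only on a dense open subset.

In Section \ref{PreSec} we write down a linear differential equation for the symmetries. In Section \ref{GenSec} we show that it has finite rank at a generic point. The central Section \ref{SingSec} shows that it has no singularities. In Section \ref{DerSec} we convert this into an estimate for smooth solutions by means of valuations, and prove the main results. Section \ref{InvSec} contains the applications. The tools we borrow are Gabber's theorem on characteristic varieties \cite{Gab}, the decomposition of Hukuhara, Levelt and Turrittin \cite{Lev,Ked}, the idea of Dwork's transfer principle (cf.\ \cite{DGS}), and the ideas of the filtration along a hypersurface and of the $b$-function from the theory of $\DD$-modules.

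{\bf Conventions:} Functions and vector fields are complex-valued. A star product $\star=\sum_r\nu^rC_r$ has bidifferential cochains and unit $1$, and satisfies $C_1(f,g)-C_1(g,f)=\{f,g\}$. We write $\aut(\star)$ for the Lie algebra of smooth vector fields $X$ such that $\Lie_X$ is a derivation of $\star$. We put $X_H=\{H,\cdot\,\}$, and $\hat X$ and $\sigma_r(D)$ denote symbols. All fields have characteristic zero.

\section{Preliminaries}\label{PreSec}

Let $x^1,\dots,x^{2n}$ be Darboux coordinates, $\Lambda$ the Poisson tensor and $\circ$ the Weyl--Moyal product. Then
\[
\tfrac1\nu\ad_\circ H=X_H+\nu^2\Theta_H+O(\nu^4),\qquad
\Theta_H=\tfrac1{24}\Lambda^{ia}\Lambda^{jb}\Lambda^{kc}(\partial_i\partial_j\partial_kH)\,\partial_a\partial_b\partial_c .
\]
Let $R$ be a commutative $\mathbb Q$-algebra with commuting derivations $\partial_1,\dots,\partial_{2n}$, and let $\DD_R=R[\partial]$ be the ring of differential operators.

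\begin{DEFINITION}
A pair $S$ over $R$ consists of $S_1,S_2\in\DD_R$ with $S_11=S_21=0$. An element $H$ of a $\DD_R$-module is a solution for $S$ if
\begin{equation}\label{SolEq}
Y_1:=[S_1,X_H]\quad\textrm{and}\quad Y_2:=[S_2,X_H]-[S_1,X_H]S_1-\Theta_H
\end{equation}
are vector fields.
\end{DEFINITION}

If we write $S=1+\nu S_1+\nu^2S_2$ and compute modulo $\nu^3$, then (\ref{SolEq}) reads
\begin{equation}\label{ConjEq}
SX_HS^{-1}=X_H+\nu Y_1+\nu^2(Y_2+\Theta_H).
\end{equation}

\begin{LEMMA}\label{BasicLem}
\begin{enumerate}
\item On a small Darboux ball, a star product $\star$ gives a smooth pair $S$ such that the Hamiltonians of all elements of $\aut(\star)$ are solutions. The orders of $S_1,S_2$ are bounded in terms of those of $C_1,C_2$.
\item The solutions in $R$ are closed under the Poisson bracket.
\item For a vector field $Z$ over $R$, the pairs $S$ and $e^{-\nu Z}S$ have the same solutions.
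\item Let $R=\KK[[x]]$. In any other Darboux coordinates there is a pair over $R$ with the same solutions as $S$.
\end{enumerate}
\end{LEMMA}
\begin{PROOF}
On a ball there is a differential equivalence $S$ from $\star$ to $\circ$, and all derivations of $\circ$ have the form $\frac1\nu\ad_\circ(H+\nu H_1+\cdots)$ (cf.\ \cite{GR99}). This gives (\ref{ConjEq}). The bound on the orders holds because the Hochschild coboundary of an operator of order $q\geq2$ has total order $q$.

Statements ii.) and iii.) follow from (\ref{ConjEq}), since $[X_H,\Theta_G]+[\Theta_H,X_G]-\Theta_{\{H,G\}}$ is a vector field.

For iv.), the second cochains of the two Weyl--Moyal products differ by a symmetric Hochschild cocycle, hence by the coboundary of some $T\in\DD_R$. With the appropriate sign of $T$, the new $\Theta_H$ and $\Theta_H+[T,X_H]$ have the same coboundary, so they differ by a vector field. Replace $S_2$ by $S_2+T$.
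\end{PROOF}

The conditions (\ref{SolEq}) form a finite system $P_iH=0$ with $P_i\in\DD_R$. The coefficients of the $P_i$ are universal polynomials in the derivatives of the coefficients of $S$. For a differential field $F\supseteq R$ we put
\[
\Sy_F:=\DD_F\Big/\sum\nolimits_i\DD_FP_i
\]
and denote the class of $1$ by $h$. This is the universal solution, and $\Sy_{F'}=F'\otimes_F\Sy_F$ for every differential extension $F'$. For $s=Dh$ and a solution $H$ we write $s(H)=DH$.

We need a formal substitute for shrinking to a suitable open set. A homomorphism $f\mapsto\bar f$ from $R$ to an algebraically closed field $\KK$ gives the {\em expansion}
\[
R\to\KK[[x]],\qquad f\mapsto\sum\nolimits_\alpha\overline{\partial^\alpha f}\,x^\alpha/\alpha!\,.
\]
It commutes with the $\partial_i$. By the chain rule it can also be applied to maps between formal discs. If $f\mapsto\bar f$ is injective, we speak of {\em passing to the generic point}. Then $F=\Frac R$ embeds into $\KK[[x]]$, and every matrix over $F$ attains its rank at the origin. Hence the formal constant rank theorem and the formal Frobenius theorem apply to all data defined over $F$.

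At the generic point, $\ell\mapsto\sum\ell(\partial^\alpha h)x^\alpha/\alpha!$ is a bijection from the $F$-linear maps $\ell:\Sy_F\to\KK$ to the solutions in $\KK[[x]]$. Thus for $F$-independent $s_i\in\Sy_F$ there are solutions $H_j$ with $s_i(H_j)(0)=\delta_{ij}$. It follows that an element of $\Sy_{\Frac\KK[[x]]}$ which vanishes on all these solutions is zero.

Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(W)] For $d$ linearly independent power series or formal vector fields, the rank $r_j$ of the matrix of their $j$-jets over the fraction field increases strictly with $j$ until it equals $d$.
\item[(I)] Suppose a Lie algebra of vector fields has constant rank near a point. Then the linearization of an element vanishing at that point takes its values in the span of the values of the Lie algebra there.
\end{itemize}
The first is the Wronskian criterion. For the second, write the element in a local frame taken from the Lie algebra.

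\section{Symmetries at a Generic Point}\label{GenSec}

In this section $S$ is a pair over a differential field $F$. Gabber's theorem \cite{Gab} states the following. Let $U$ be a filtered ring such that $\gr U$ is a commutative Noetherian $\mathbb Q$-algebra, and let $\mathcal C$ be a $U$-module with a good filtration. Then the radical of the annihilator of $\gr\mathcal C$ is closed under the Poisson bracket.

\begin{LEMMA}\label{FinLem}
The space $\Sy_F$ has finite dimension over $F$.
\end{LEMMA}
\begin{PROOF}
For an involutive subspace $\mathcal F\subseteq\bigoplus F\partial_i$, let $\mathcal A\subseteq\Sy_F$ be the smallest $\mathcal F$-stable subspace containing all $\partial_ih$. Call $\mathcal F$ finite if $\dim\mathcal A<\infty$. For instance, $\mathcal F=0$ is finite. Among all extensions of $F$ and all finite $\mathcal F$, choose one with $\dim\mathcal F$ maximal. Choose a basis $s_j$ of $\mathcal A$ consisting of iterated derivatives of the $\partial_ih$ along $\mathcal F$.

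Pass to the generic point and extend the scalars to $\Frac\KK[[x]]$. There are coordinates $(b,f)$, not necessarily Darboux, such that the $\partial/\partial f$ span $\mathcal F$. Choose solutions $H_j$ with $s_i(H_j)(0)=\delta_{ij}$ and put $Z_j=X_{H_j}$. The $Z_j$ remain linearly independent over $\KK$ after setting $b=0$.

For a solution $H$ define $c_j$ by $s_i(H)=\sum_jc_js_i(H_j)$. Then $s(H)=\sum_jc_js(H_j)$ for all $s\in\mathcal A$. Differentiating along $\mathcal F$ shows that $c_j$ depends only on $b$. In particular
\[
X_H=\sum\nolimits_jc_j(b)Z_j .
\]
As functions of $H$, the $c_j$ form a basis of $\mathcal A$.

{\em Claim.} If $\sum_j[D,c_j]Z_j$ has order at most $r_0\geq1$ for all solutions, then all $[D,b^a]$ have order less than $r_0$.

Otherwise let $r\geq r_0$ be their maximal order and put $v=\sum_a\sigma_r([D,b^a])\,\partial/\partial b^a$. The symbol of order $r+1$ gives
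\begin{equation}\label{RelEq}
\sum\nolimits_j\hat Z_j\,v(c_j)=0 .
\end{equation}
Expand $v$ in $f$ and the covariables $\xi$. The coefficients span a space $\mathcal V\neq0$ of vector fields over $B=\Frac\KK[[b]]$. Let $\overline{\mathcal V}$ be its involutive closure and $U$ the ring generated by $B$ and $\overline{\mathcal V}$. Let $\mathcal C$ be the $U$-module generated by the $c_j$, filtered by order.

Let $\zeta$ be a point of the support of $\gr\mathcal C$ over an algebraic closure $\bar B$. The coefficients of (\ref{RelEq}) are relations in $\mathcal C$. So there is a vector $(w_j)\neq0$ with $\zeta(v)\sum_jw_j\hat Z_j=0$ in the domain $\bar B[[f,\xi]]$. The $\hat Z_j$ are independent over $\bar B$, so $\zeta$ vanishes on $\mathcal V$. By Gabber's theorem it vanishes on $\overline{\mathcal V}$. Thus $\dim_B\mathcal C<\infty$, and $\mathcal F$ and $\overline{\mathcal V}$ span a larger finite subspace. This contradiction proves the claim.

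We have $[S_1,X_H]=\sum c_j[S_1,Z_j]+\sum[S_1,c_j]Z_j$, so by the claim the $[S_1,b^a]$ are functions. By Lemma \ref{BasicLem} iii.) we may assume that they vanish. Then (\ref{SolEq}) gives, modulo vector fields,
\[
\sum\nolimits_j[S_2,c_j]Z_j\equiv\Theta_H-\sum\nolimits_jc_j\Theta_{H_j}.
\]
By the claim the $[S_2,b^a]$ have order at most two. The symbol of order three now shows that all third derivatives of $h$ lie in $\mathcal A_1=\mathcal A+\sum_a\partial_{b^a}\mathcal A$. This space is $\mathcal F$-stable, so it contains all $\partial_f^\beta\partial_{b^a}\partial_{b^{a'}}\partial_ih$. Hence it is stable under all derivations, and $\Sy_F=Fh+\mathcal A_1$.
\end{PROOF}

The rank is bounded by a reduction to nilpotent Lie algebras, for which we have the following.

\begin{LEMMA}\label{NilLem}
Let $S$ be a pair over $R=\KK[[x]]$. Let $H_i\in R$ be finitely many solutions whose vector fields $X_i$ span a nilpotent Lie algebra $\mathfrak n$. If $\gamma_i\in R$ satisfy $\sum\gamma_i\,j^1X_i=0$, then $\sum\gamma_i\,j^2X_i=0$.
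\end{LEMMA}
\begin{PROOF}
Let $M$ be the formal disc, and let $\tilde X$ denote the diagonal action of $X\in\mathfrak n$ on $M\times M$. Pass to the generic point $z_0$ of $T^*M$. There the momentum mapping of $\mathfrak n$ has constant rank. So near $(z_0,-z_0)$ the symbols $\hat X(z)+\hat X(z')$ of the $\tilde X$ generate the ideal of a smooth $\mathfrak n$-stable submanifold $\Sigma\subseteq T^*M\times T^*M$. Both projections of $\Sigma$ to $T^*M$ are submersions.

Pass to the generic point $c=(z,z')$ of $\Sigma$. No nonzero element of $R[\xi]$ vanishes at $z$. The image of $\Sigma$ in $M\times M$ is an $\mathfrak n$-stable submanifold $W$ on which $\mathfrak n$ has constant rank. Choose coordinates $(s,t,w)$ on $M\times M$ such that $W=\{w=0\}$ and the $\partial/\partial t$ span the orbits in $W$. Denote the covariables by $(\hat s,\hat t,\hat w)$. Both $w$ and $\hat t$ vanish on $\Sigma$, and the symbol of each $\tilde X$ lies in the ideal $(w,\hat t)$. Hence $\Sigma=\{w=\hat t=0\}$ near $c$.

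Let $\DD$ be the ring of differential operators on $M\times M$. Consider $\mathcal N=\DD/\DD(w,\partial_t)$ with generator $e$, filtered by order. Symbols of elements of $\mathcal N$ are functions on $\Sigma$ that are polynomial in $\hat s,\hat w$. We have $\tilde Xe=-\chi(X)e$, where $\chi(X)=\sum_i\partial\tilde X(w^i)/\partial w^i|_W$ is a cocycle.

If $X$ vanishes at a point of $W$, then $\chi(X)$ is there the trace of its linearization on the normal space of $W$. This trace is zero. Indeed, the total trace is zero since $X$ is Hamiltonian, the action on the tangent space of the orbit is nilpotent, and (I) applies on $W$. Therefore $\chi$ is a closed one-form along the orbits, and $\chi(X)=\tilde X(\rho)/\rho$ for a unit $\rho$. The generator $e_0=\rho e$ is annihilated by $\mathfrak n$. So is $e_0Q$ for every operator $Q=Q(s,\partial_s)$, since such operators act on $\mathcal N$ from the right.

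We now have the following reduction. {\em If $u\in\mathcal N$ and all $\tilde Xu$ have order at most $r$, then $u-e_0Q$ has order at most $r$ for some $Q$.} For if $u$ has larger order, its symbol relative to $e_0$ Poisson commutes on $\Sigma$ with the symbols of all $\tilde X$, hence with $w$ and $\hat t$. It thus depends only on $(s,\hat s)$ and can be removed by some $e_0Q$.

Let $S$ act on the first factor. By (\ref{ConjEq}), $Se_0$ is annihilated by $\tilde X+\nu Y_1+\nu^2(Y_2+\Theta_H)$, where $X=X_H$. The reduction gives $S_1e_0=Ze_0+e_0Q$ with $Z$ of order at most one. Then $e^{-\nu Z}Se_0(1-\nu Q)=e_0+\nu^2u$ for some $u\in\mathcal N$, and $\tilde Xu+\Theta_He_0$ has order at most one. By the reduction we may take $u$ of order at most three. It follows that on $\Sigma$
\begin{equation}\label{CobEq}
\sigma_3(\Theta_H)=-\{\sigma_1(\tilde X),\sigma_3(u)\}.
\end{equation}

Let $H=\sum\gamma_i(z)H_i$ and $X=X_H$. Then $d\hat X(z)=0$. Since $\hat X(z)+\hat X(z')$ vanishes on $\Sigma$ and the second projection is a submersion, also $d\hat X(z')=0$. By (\ref{CobEq}), the element $\sum\gamma_i\sigma_3(\Theta_{H_i})$ of $R[\xi]$ vanishes at $z$. It is therefore zero, which is the assertion.
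\end{PROOF}

\begin{PROPOSITION}\label{RankProp}
The space $\Sy_F$ is spanned by the $\partial^\alpha h$ with $|\alpha|\leq2$.
\end{PROPOSITION}
\begin{PROOF}
Suppose not, and pass to the generic point. The vector fields of the solutions form a Lie algebra $\g$ of finite dimension. Let $\g_0$ and $\g_1$ consist of the elements whose $0$-jet and $1$-jet, respectively, vanish at the origin. Then $\g_1\neq0$, $[\g_1,\g]\subseteq\g_0$ and $[\g_1,\g_0]\subseteq\g_1$. The elements of $\g_1$ are $\ad$-nilpotent, since they raise the order of vanishing. By (I), every element of $\g_0$ has trace zero on $\g/\g_0$.

We show that $\g_1$ meets the radical $\mathfrak r$ of $\g$. Assume $\g_1\cap\mathfrak r=0$ and take $0\neq E\in\g_1$. The Jacobson--Morozov theorem in $\g/\mathfrak r$ gives $T\in[E,\g]$ with $[T,E]-2E\in\mathfrak r$. This element lies in $\g_1$, so it is zero. Morozov's lemma \cite[Ch.~III, \S11]{Jac} says that, in any finite-dimensional Lie algebra, $[T,E]=2E$ and $T\in[E,\g]$ imply the existence of an $\mathfrak{sl}_2$-triple $(E,T,E')$.

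Now $\g/\g_0$ is a quotient of $\g/[E,\g]$, so the eigenvalues of $T$ on it are nonpositive integers. Their sum is zero, so they all vanish. Hence $E'\in\g_0$ and $T=[E,E']\in\g_1$. This is absurd, as $T$ is not $\ad$-nilpotent.

The $\ad$-nilpotent elements of $\mathfrak r$ form the nilradical $\mathfrak n$, so $\g_1\cap\mathfrak n\neq0$. Passing once more to the generic point only extends the scalars of $\g$ and $\mathfrak n$, and the same conclusion holds there. In the notation of (W) this means $r_1<\dim\mathfrak n$ for $\mathfrak n$. Hence $r_1<r_2$, contrary to Lemma \ref{NilLem}.
\end{PROOF}

\section{Absence of Singularities}\label{SingSec}

An equation of finite rank may still be singular and have flat solutions. We now show that (\ref{SolEq}) is never singular.

We use two settings. In both, $L$ is the completed algebraic closure of the fraction field of $R$, and $S$ is a pair over $R$.
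\begin{itemize}
\item[(G)] $R$ is the Tate algebra of power series whose coefficients tend to zero, over a complete algebraically closed non-archimedean field with residue characteristic zero. It carries the Gauss norm. We put $\delta_i=\partial_i$ and $\tau=1$.
\item[(D)] $R=\KK[[t,p,y]]$ with $\KK$ algebraically closed, Darboux coordinates with $\{t,p\}=1$, and the $t$-adic norm. We put $\delta_1=t\partial_t$, let the other $\delta_i$ be $\partial_p$ and the $\partial_y$, and put $\tau=|t|^{-1}$.
\end{itemize}
The $\delta_i$ commute. They satisfy $|\delta_if|\leq|f|$ on $L$, because all ramification is tame.

In (D) we grade functions and operators by $\deg t=1$, $\deg\partial_t=-1$, and give degree zero to $\log t$ and everything else. The degree of an operator is that of its lowest component, and $D_d$ is its component of degree $d$. Operators involving only $p,y$ are called tangential. Operators in $\DD_R$ are called regular. A regular homogeneous operator of degree $-r<0$ has the form
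\begin{equation}\label{RegEq}
\sum\nolimits_{i\geq r}t^{i-r}D^i\partial_t^i\qquad\textrm{with tangential operators }D^i .
\end{equation}

For $\varphi_i\in L$ with $\delta_i\varphi_j=\delta_j\varphi_i$ we use a symbol $\varphi$ with $\delta_i\varphi=\varphi_i$. The next lemma is a version of the Hukuhara--Levelt--Turrittin decomposition (cf.\ \cite[Sect.~2.3]{Ked}). We recall the argument because the valuation need not be discrete.

\begin{LEMMA}\label{HLTLem}
Every finite-dimensional differential module over $L$ is a direct sum of modules $e^\varphi\mathcal R$, where $\mathcal R$ has a norm with $\|\delta_ia\|\leq\|a\|$ for all $i$.
\end{LEMMA}
\begin{PROOF}
Let $\mathcal R$ be indecomposable of dimension $d$. After a twist by some $e^\varphi$, its determinant is trivial. Fix $\delta=\delta_i$ and a cyclic vector $a$, with $\delta^da=\sum_jc_j\delta^{d-j}a$. Then $c_1$ is a logarithmic derivative, so $|c_1|\leq1$.

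Suppose that $\max|c_j|^{1/j}=|l|>1$ with $l\in L$. In the basis $l^{-j}\delta^ja$, the matrix of $l^{-1}\delta$ is integral. Its reduction has trace zero and is not nilpotent. After an integral change of basis, the reduction therefore has two diagonal blocks with disjoint spectra. For the corresponding blocks $B',B''$, the map $G\mapsto B'G-GB''$ is an isometric bijection, while $l^{-1}\delta$ has norm less than one on $L$.

Successive approximation now removes the off-diagonal blocks. The same estimate shows that there is no nonzero $\delta$-equivariant linear map between the two summands. The other $\delta_j$ induce such maps, so they preserve both summands. This is a contradiction.

Hence each $\delta_i$ preserves a lattice, and all monomials $\delta^\alpha$ are uniformly bounded. Replace any norm by $\sup_\alpha\|\delta^\alpha a\|$.
\end{PROOF}

For $D=\sum c_\alpha\delta^\alpha$ put $\|D\|=\max\|c_\alpha\|$, and let $D_{\geq j}$ be the sum of the terms with $|\alpha|\geq j$. The leading symbol $\ls D$ is $\sum\bar c_\alpha\xi^\alpha$, summed over the terms of highest order among those of maximal norm. Here $\bar c_\alpha$ is the class in the graded object associated with the norm. Norms and leading symbols are multiplicative. We use the same notation for coefficients that are polynomial in an indeterminate $\kappa$ of norm one.

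\begin{LEMMA}\label{WKBLem}
Let $H=e^\varphi a\neq0$ be a solution in a module as in Lemma \ref{HLTLem}, and let $\lambda=\max|\varphi_i|$. In setting {\rm(G)} we have $\lambda\leq\max(1,\|S_1\|^2,\|S_2\|)$. In setting {\rm(D)} we have $\lambda\leq1$.
\end{LEMMA}
\begin{PROOF}
Assume $\lambda>1$ and $\|a\|=1$. In (D), $|\delta_1f|=|f|$ whenever $|f|\neq1$, so $\delta_1\varphi_i=\delta_i\varphi_1$ gives $|\varphi_1|=\lambda$. In both settings, therefore, $\|X_\varphi\|=\lambda\tau$. Put
\[
D(\kappa)=e^{-\kappa\varphi}De^{\kappa\varphi}=\sum\nolimits_j\kappa^jD^{(j)}/j!\,,
\]
where $D^{(j)}$ is the $j$-fold commutator with $\varphi$. We have $\|D^{(j)}\|\leq\lambda^j\|D\|$. The operator $A=e^{-(\kappa+1)\varphi}X_He^{\kappa\varphi}$ has norm $\lambda\tau$, and $\ls A=\bar a\,\ls X_\varphi$ does not depend on $\kappa$. Moreover
\[
\langle D\rangle:=e^{-(\kappa+1)\varphi}[D,X_H]e^{\kappa\varphi}=D(\kappa+1)A-AD(\kappa).
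\]
Only $d=D(\kappa)_{\geq j}$ contributes to $\langle D\rangle_{\geq j+1}$, which thus has norm at most $\lambda\tau\|d\|$. Write $\ell(\kappa)=\ls\,d$. If $\ell$ depends on $\kappa$, the norm equals $\lambda\tau\|d\|$ and
\begin{equation}\label{DiffEq}
\ls\langle D\rangle_{\geq j+1}=\bigl(\ell(\kappa+1)-\ell(\kappa)\bigr)\,\bar a\,\ls X_\varphi .
\end{equation}
If $\ell$ does not depend on $\kappa$, then $\|d\|\leq\|D\|$.

Take $D=S_1$ and $j=1$. Since $\langle S_1\rangle_{\geq2}=0$, we obtain
\begin{equation}\label{S1Eq}
\|S_1(\kappa)_{\geq1}\|\leq\|S_1\|,\qquad\textrm{hence}\qquad\|S_1^{(2)}\|\leq\lambda\|S_1\| .
\end{equation}
Let $z(\kappa)$ be the term of order zero of $S_1(\kappa)$. The first order part of $\langle S_1\rangle$ is $e^{-\varphi}Y_1$, which does not depend on $\kappa$. So $z(\kappa+1)-z(\kappa)$ is constant in $\kappa$ up to terms of norm at most $\|S_1\|$. It follows that $\|S_1(\kappa)\|\leq\lambda\|S_1\|$ and $\|\langle S_1\rangle\|\leq\lambda^2\tau\|S_1\|$.

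Now suppose that $\|S_1\|^2<\lambda\tau^2$. By (\ref{SolEq}),
\[
\langle S_2\rangle_{\geq3}=\bigl(\langle S_1\rangle S_1(\kappa)\bigr)_{\geq3}+e^{-\varphi}(\Theta_H)_{\geq3}.
\]
The first summand has norm at most $\lambda^2\tau\|S_1\|^2<\lambda^3\tau^3$. The second has norm $\lambda^3\tau^3$ and leading symbol $\frac1{24}\bar a\,(\ls X_\varphi)^3$. Thus $d=S_2(\kappa)_{\geq2}$ has norm at least $\lambda^2\tau^2$.

There are two possibilities. Either $\|d\|\leq\|S_2\|$, or by (\ref{DiffEq}) the coefficient $(S_2^{(1)})_{\geq2}$ of $\kappa$ has norm $\|d\|$ and leading symbol $\frac1{24}(\ls X_\varphi)^2$. Since $X_\varphi$ commutes with $\varphi$, both possibilities imply
\begin{equation}\label{S2Eq}
\|S_2\|\geq\lambda\tau^2\qquad\textrm{and}\qquad\|S_2^{(3)}\|<\lambda^3\|S_2\| .
\end{equation}
This proves the statement for (G).

In (D), a regular operator $D$ of norm $\tau^r$ satisfies $\|D^{(j)}\|=\lambda^j\|D\|$ for $0\leq j\leq r$. To see this, write $\lambda=\tau^\mu$. The components of degree $-\mu$ of the $\varphi_i$ are $\delta_i(v^{-\mu})$ for some $v=ct$ with $c$ in the residue field. The form (\ref{RegEq}) is preserved when $t$ is replaced by the coordinate $v$. So the lowest component of $D$ has order at least $r$ in $\partial_v$, and its $r$-fold commutator with $v^{-\mu}$ is not zero.

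Now (\ref{S1Eq}) forces $\|S_1\|\leq\tau$, so (\ref{S2Eq}) holds. Its first part gives $\|S_2\|\geq\tau^3$, and this contradicts its second part.
\end{PROOF}

It remains to exclude regular singularities.

\begin{LEMMA}\label{RegLem}
In setting {\rm(D)}, every solution in $t^\alpha R[1/t][\log t]$, $\alpha\in\KK$, lies in $R$.
\end{LEMMA}
\begin{PROOF}
Differentiation with respect to $\log t$ preserves solutions. So it suffices to exclude
\begin{itemize}
\item[(A)] solutions $H\notin R$ without logarithms,
\item[(B)] solutions $H=H_0+H_1\log t$ with $H_0\in R[1/t]$ and a solution $0\neq H_1\in R$.
\end{itemize}
Write $X=X_H$ and $\Theta=\Theta_H$. We also filter operators by their order in the tangential derivatives. The resulting tangential symbol is an ordinary differential operator in $t$ that depends on parameters. For a vector field of tangential order one, and for a component of $\Theta$ of tangential order three, it is a multiplication operator.

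{\em Step 1.} Let $H$ be any solution with the following properties, where $d=\deg X$. The component $X_d$ has tangential order one, and its tangential symbol $f$ satisfies $\partial_tf\neq0$. Further, $\deg\Theta\geq d-2$, and $\Theta_{d-2}$ is zero or has tangential order three. We claim that $\Theta_{d-2}=0$, and that we may assume $\deg S_1\geq0$ and $\deg S_2\geq-1$.

Let $D$ be regular of degree $-r<0$, and let $D_{-r}$ have tangential order $q$ and tangential symbol $\varsigma$. By (\ref{RegEq}), $\varsigma$ has order at least $r$. Then $[D,X]_{d-r}$ has tangential order $q+1$ and symbol $[\varsigma,f]$, whose order is exactly one less than that of $\varsigma$.

For $D=S_1$ this forces $q=0$ and $\varsigma$ of order one. So $(S_1)_{-r}$ is a vector field, which we remove by Lemma \ref{BasicLem} iii.). Then $[S_1,X]S_1$ has degree at least $d$. For $D=S_2$ and $r\geq2$, the operator $[S_2,X]_{d-r}$ is the sum of $\Theta_{d-r}$ and a vector field. So $\varsigma$ has order one, which is impossible. Hence $\deg S_2\geq-1$. Then $\Theta_{d-2}$ is a vector field, and therefore zero.

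{\em Step 2.} If the lowest component $G$ of a solution has $G_{ttt}\neq0$, then Step 1 applies, with $X_d=G_t\partial_p-G_p\partial_t$ and $\Theta_{d-2}=\frac1{24}G_{ttt}\partial_p^3+\cdots$. This is a contradiction. It excludes (A). In case (B), applied to $H$ and to $H_1$, it shows that $H_0\in R$ and that $H_1$ vanishes along $t=0$ to order one or two.

Below we expand at the generic point of $t=0$ and change Darboux coordinates when needed. This is allowed by Lemma \ref{BasicLem} iv.).

{\em Step 3.} If the order is two, we may take $H_1=t^2$. Step 1 for $H_1$ gives $\deg S_1\geq0$ and $\deg S_2\geq-1$. In $Y_2$ the contribution of $H_0$ is regular, and that of $t^2\log t$ is $-\frac1{12}t^{-1}\partial_p^3$ plus terms of degree at least zero. So $Y_2$ is not a vector field.

{\em Step 4.} If the order is one, then $H=a_0+t(a_1+b\log t)+\cdots$ with functions $a_0,a_1,b$ of $(p,y)$ and $b\neq0$. If $\partial_pa_0=0$, Step 1 applies with $d=0$ and $\Theta_{-2}=-\frac1{24}bt^{-2}\partial_p^3+\cdots$. This is again a contradiction.

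Otherwise $X_{a_0}$ is transversal to $t=0$, and we may take $a_0=p$. Then $\deg\Theta=-2$, with $\Theta_{-2}$ as before, and
\[
X=-\partial_t+\log t\,(b\,\partial_p-b_p\,t\partial_t)+X'+X'',
\]
where $X'$ is regular of degree zero and $\deg X''\geq1$.

Let $D$ be regular of degree $-r<0$, and suppose that $[D,X]_{-r-1}$ is a vector field. Being regular of degree at most $-2$, it vanishes. Hence $D_{-r}=c\,\partial_t^r$ with a tangential operator $c\neq0$. Regular operators of degree $-r$ annihilate $t^jg(p,y)$ for $0\leq j<r$. For such $j$, therefore,
\begin{equation}\label{LogEq}
[D,X]_{-r}(t^jg)=\epsilon_j\,t^{j-r}\,c\,(b\,\partial_p-jb_p)g,\qquad\epsilon_j=(-1)^{r-1-j}j!\,(r-1-j)!\,.
\end{equation}
The operator acting on $g$ has positive order. If $r\geq2$, its principal symbols for $j=0$ and $j=1$ differ. This cannot happen if $[D,X]_{-r}$ is a vector field, or the sum of a vector field and $\Theta_{-2}$.

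For $D=S_1$ we conclude that $r=1$, and (\ref{LogEq}) shows that $c$ is a function. So we may assume $\deg S_1\geq0$, and then $[S_1,X]S_1$ has degree at least $-1$. For $D=S_2$ we now conclude that $r\geq2$ is impossible. But then $[S_2,X]_{-2}$ is regular and annihilates every $g(p,y)$, whereas $\Theta_{-2}$ acts on these functions with order three. This contradicts (\ref{SolEq}).
\end{PROOF}

We can now formulate the main result of this section.

\begin{THEOREM}\label{CohTheo}
Let $R$ be $\KK[[x]]$ for a field $\KK$, the ring $\mathbb C\{x\}$ of convergent power series, or a Tate algebra as in {\rm(G)}. Let $S$ be a pair over $R$ and $F=\Frac R$. Then $\mathcal M=\DD_Rh\subseteq\Sy_F$ is finitely generated over $R$.
\end{THEOREM}
\begin{PROOF}
The ring $R$ is Noetherian and factorial. By Lemma \ref{FinLem} there are a basis $s_1,\dots,s_d$ of $\Sy_F$ and $0\neq w\in R$ with $\mathcal M\subseteq\bigoplus R[1/w]s_i$. It suffices to bound the pole orders of the coordinates of elements of $\mathcal M$ along each prime factor $\pi$ of $w$.

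Some $\partial_i\pi$ is not divisible by $\pi$, as one sees from the order of vanishing at a zero of $\pi$. Expand by means of the map from $R$ to an algebraic closure of $\Frac(R/\pi)$. Then $\pi$ becomes a coordinate $t$, and the elements prime to $\pi$ become units. Completing $t$ to Darboux coordinates puts us in setting (D).

The element $h$ has a nonzero component in each summand of $\Sy_L$ given by Lemma \ref{HLTLem}, and this component is a solution. By Lemma \ref{WKBLem} all $\varphi_i$ have norm at most one. So the $\delta^\alpha s_i$ are bounded, and they span a $\delta$-stable lattice over the local ring at $(t)$.

Expand once more at the generic point of $t=0$, and call the resulting power series ring $R'$. In a basis of the lattice, the $\delta_i$ have matrices over $R'$. Solve the tangential equations first, and then the remaining Fuchsian system in $t$. This gives a fundamental matrix $Gt^A$ with $G$ invertible over $R'[1/t]$ and $A$ constant. By Lemma \ref{RegLem}, the resulting $d$ independent solutions $H_j$ lie in $R'$.

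For $s=\sum g_is_i\in\mathcal M$ we thus have $\sum_ig_is_i(H_j)=s(H_j)\in R'$. The matrix $(s_i(H_j))$ is nonsingular and does not depend on $s$. So the pole orders of the $g_i$ are bounded.
\end{PROOF}

From now on we use the grading by the Euler field $\mathcal E=\sum x^i\partial_i$.

\begin{DEDUCTION}\label{bDed}
For a pair over $\KK[[x]]$ there are operators $B_i$ over $\KK[[x]]$ such that the lowest homogeneous component of $\sum B_iP_i$ is
\[
w(x)\,\mathcal E(\mathcal E-1)\cdots(\mathcal E-l+1),
\]
with a homogeneous polynomial $w\neq0$ and some $l\geq1$.
\end{DEDUCTION}
\begin{PROOF}
For some $l$, every $\partial^\alpha h$ with $|\alpha|=l$ is a $\KK[[x]]$-linear combination of derivatives of lower order. Multiply these relations by $l!\,x^\alpha/\alpha!$ and add them. This gives $\mathcal E\cdots(\mathcal E-l+1)h=Qh$ in $\Sy_F$, where $Q$ has only components of positive degree. Now clear denominators.
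\end{PROOF}

\section{Symplectic Vector Fields as Derivations of $\star$}\label{DerSec}

To reach smooth solutions we need Theorem \ref{CohTheo} in a form that is uniform in the coefficients. Let $K$ be a field with a valuation $|\cdot|$ of arbitrary rank, value group $\Gamma$ and valuation ring $\OO\supseteq\mathbb Q$. Let $S$ be a pair over $\OO[[x]]$ and $0\neq H\in K[[x]]$ a solution. Let $H_j$ be its homogeneous components and $|H_j|$ their Gauss norms.

\begin{LEMMA}\label{GrowLem}
\begin{enumerate}
\item There is $\beta\in\Gamma$ with $|H_j|\leq\beta^{j+1}$ for all $j$.
\item If $\Gamma\subseteq\mathbb R_{>0}$, then $\limsup|H_j|^{1/j}\leq1$.
\item If the $|H_j|$ have no maximum, there are $\gamma>1$ and indices $j_1<j_2<\cdots$ with bounded gaps such that $|H_{j_i}|>|H_j|$ for all $j<j_i$, and $|H_{j_{i+1}}|\geq\gamma|H_{j_i}|$.
\end{enumerate}
\end{LEMMA}
\begin{PROOF}
i.) Over $K[[x]]$, the module $\mathcal M$ is finitely generated and has a connection, so it is free (cf.\ \cite[Sect.~1.2]{Ked}). By Nakayama's lemma it has a basis $s_i$ consisting of derivatives of $h$. The coordinates of $h$ and of the $\partial_as_i$ lie in $K[[x]]\cap\Frac\OO[[x]]$.

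Let $g$ be such a series, with $wg\in\OO[[x]]$ and $0\neq w\in\OO[[x]]$. If $w_e$ is the lowest component of $w$, then Gauss' lemma and induction give $|g_j|\leq|w_e|^{-j-1}$. Hence $(s_i(H))$ satisfies a nonsingular first order system whose coefficients grow at most geometrically. The recursion for its Taylor coefficients proves i.).

ii.) We may assume that $K$ is complete, algebraically closed and non-trivially valued. Let $N$ bound the orders of $S_1,S_2$, and let $|c|=\rho<1$. The series $H^c(x)=H(cx)$ is a solution for the pair obtained from $(c^2S_1,c^4S_2)$ by this substitution. That pair is defined over the Tate algebra $R$, and both operators have norm at most $\rho^{-N}$.

By Lemmas \ref{HLTLem} and \ref{WKBLem}, the norm of $\partial^\alpha h$ is $O(\rho^{-2N|\alpha|})$. By Theorem \ref{CohTheo} there are $0\neq w\in R$ and a basis $s_i$ in $\mathcal M$ such that
\[
w\,\partial^\alpha h=\sum\nolimits_ig_{\alpha i}s_i,\qquad g_{\alpha i}\in R,\qquad|g_{\alpha i}|=O(\rho^{-2N|\alpha|}).
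\]
Evaluate this on $H^c$, and compare the coefficients of a monomial of lowest degree in $w$. We find $\rho^j|H_j|=O(\rho^{-2Nj})$. Let $\rho$ tend to $1$.

iii.) Apply Deduction \ref{bDed} over the residue field and lift the $B_i$ to $\OO[[x]]$. We obtain an operator $D=\sum_iD_i$ over $\OO[[x]]$, with homogeneous $D_i$, such that $DH=0$. Let $e=\deg w$. Then $|D_eH_j|=|H_j|$ for $j\geq l$. There are only finitely many $D_i$ with $i<e$, say those with $i\geq e-q$. Their coefficients are bounded by some $\epsilon<1$. The component of degree $j+e$ of $DH=0$ gives, for $j\geq l$,
\[
|H_j|\leq\max\bigl(|H_0|,\dots,|H_{j-1}|,\ \epsilon|H_{j+1}|,\dots,\epsilon|H_{j+q}|\bigr).
\]
If there is no maximum, some $j_1\geq l$ has $|H_{j_1}|$ larger than all its predecessors. Then $\epsilon\neq0$, and we put $\gamma=\epsilon^{-1}$. Let $j_2\leq j_1+q$ be the first index with $|H_{j_2}|\geq\gamma|H_{j_1}|$, and continue in this way.
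\end{PROOF}

\begin{PROPOSITION}\label{MaxProp}
The values $|H_j|$ have a maximum.
\end{PROPOSITION}
\begin{PROOF}
Call a convex subgroup $\Delta\subseteq\Gamma$ good if the $|H_j|$ have a maximum modulo $\Delta$. The group $\Gamma$ is good. Lemma \ref{GrowLem} applies to each coarsened valuation with value group $\Gamma/\Delta$.

The intersection $\Delta$ of all good subgroups is good. Otherwise iii.) for $\Gamma/\Delta$ yields some $\gamma\notin\Delta$. This $\gamma$ lies outside a good $\Delta'$, and the sequence in iii.) shows that there is no maximum modulo $\Delta'$.

Scale $H$ so that its maximum modulo $\Delta$ is $1$. Then reduce $S$ and $H$ to the residue field of the coarsened valuation, which is a valued field with value group $\Delta$. This discards only coefficients whose values lie below $\Delta$. So we may assume that no proper convex subgroup of $\Gamma$ is good, and we must show that $\Gamma$ is trivial.

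Normalize $H$ so that some $|H_j|$ equals $1$. The convex subgroup generated by the element $\beta$ of i.) is good, so it is $\Gamma$. If $\Gamma$ is not trivial, it therefore has a largest proper convex subgroup, and the quotient embeds into $\mathbb R_{>0}$. For this quotient, iii.) gives geometric growth and ii.) forbids it.
\end{PROOF}

\begin{PROPOSITION}\label{EstProp}
For all $n$ and $N$ there is an integer $k$ with the following property. Let $S$ be a smooth pair of order at most $N$ near $x_0\in\mathbb R^{2n}$. Then there are a neighbourhood $U$ of $x_0$ and a constant $c$ such that every smooth solution $H$ on $U$ satisfies
\[
|j^{k+1}_xH|\leq c\,|j^k_xH|\qquad\textrm{for all }x\in U .
\]
\end{PROPOSITION}
\begin{PROOF}
Let $K$ be an ultrapower of $\mathbb C$ with respect to a non-principal ultrafilter on $\mathbb N$. We first find $k$ such that, for all pairs of order at most $N$ over $\mathbb C[[x]]$, every nonzero formal solution has a nonzero $k$-jet.

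If there were no such $k$, we would have a sequence of pairs with nonzero solutions whose orders of vanishing tend to infinity. Coefficient by coefficient, the sequence defines a pair over $K[[x]]$. The conclusion of Deduction \ref{bDed} for this pair involves only finitely many coefficients. So it holds, with the same $l$, for almost all members of the sequence. For these, the lowest component of any nonzero solution has degree less than $l$. This is a contradiction.

Now suppose that the estimate fails. Then there are points $x_i\to x_0$ and local solutions $H^i$ with $|j^{k+1}_{x_i}H^i|>i\,|j^k_{x_i}H^i|$. The bounded sequences form a valuation ring $\OO\subseteq K$ with residue field $\mathbb C$. The Taylor series of $S$ at the $x_i$ define a pair over $\OO[[x]]$, whose reduction is the Taylor series of $S$ at $x_0$. The Taylor series of the $H^i$ define a solution $H\in K[[x]]$ with $|H_{k+1}|>|H_j|$ for all $j\leq k$.

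By Proposition \ref{MaxProp} we can scale $H$ so that $\max|H_j|=1$. Its reduction is then a nonzero solution in $\mathbb C[[x]]$ with vanishing $k$-jet. This contradicts the choice of $k$.
\end{PROOF}

These preparations lead to the main results.

\begin{THEOREM}\label{MainTheo}
Let $\star$ be any differential star product on a connected symplectic manifold $M$ of dimension $2n$.
\begin{enumerate}
\item There is $k=k(n,N)$ with the following property. If $C_1$ and $C_2$ have order at most $N$ near a point $x$, then every $X\in\aut(\star)$ with $j^k_xX=0$ vanishes on all of $M$.
\item We have $\dim\aut(\star)\leq n(2n+3)$.
\item The points $x$ for which $X\mapsto j^1_xX$ is injective on $\aut(\star)$ form a dense open subset of $M$.
\end{enumerate}
\end{THEOREM}
\begin{PROOF}
Let $j^k_xX=0$, and choose a local Hamiltonian $H$ with $H(x)=0$. By Lemma \ref{BasicLem} and Proposition \ref{EstProp}, the function $u=j^kH$ satisfies $|du|\leq c'|u|$ near $x$, and $u(x)=0$. Gronwall's inequality along rays gives $H=0$ near $x$. The same argument applies at every point where $X$ is flat. So the set of these points is non-empty, open and closed, which proves i.).

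Let $X_1,\dots,X_d\in\aut(\star)$ be linearly independent, with Hamiltonians $H_i$ near an arbitrary point $x$. By i.), the Taylor series of $1,H_1,\dots,H_d$ at $x$ are linearly independent solutions. By (W) and Proposition \ref{RankProp}, the matrix of their $2$-jets has rank $d+1$ over $\Frac\mathbb C[[x]]$. Hence $d+1\leq\binom{2n+2}{2}$, which is ii.). Moreover, some maximal minor of the matrix $(j^1X_i)$ has a nonzero Taylor series at $x$. This gives iii.).
\end{PROOF}

\begin{THEOREM}\label{GapTheo}
If $\dim\aut(\star)>n(2n+1)$, then $M$ has a global frame of commuting symplectic vector fields $X_1,\dots,X_{2n}$ such that
\[
f\star g=\mu\circ\exp\Bigl(\frac{c(\nu)}2\Lambda^{ij}X_i\otimes X_j\Bigr)(f\otimes g),\qquad c(\nu)\in\nu+\nu^2\mathbb C[[\nu]].
\]
Here $\mu$ is the pointwise product, and the $\Lambda^{ij}$ are the constant components of the Poisson tensor in this frame.
\end{THEOREM}
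\begin{PROOF}
Put $\g=\aut(\star)$. Choose a point $x$ as in Theorem \ref{MainTheo} iii.) near which $\g$ has constant rank, and let $V=T_xM\otimes\mathbb C$. The isotropy algebra $\mathfrak p$ embeds into $\mathfrak{sp}(V)$ with codimension at most $2n-1$.

We claim that $\mathfrak p$ contains a Borel subalgebra. A maximal subalgebra of $\mathfrak{sp}(V)$ is parabolic or reductive \cite[Ch.~VIII, \S10]{Bou}. A reductive one of codimension $q$ acts faithfully and orthogonally on the quotient. So $n(2n+1)\leq q(q+1)/2$, that is, $q\geq2n$. The maximal parabolic subalgebras have codimensions $j(4n-3j+1)/2\geq2n-1$, where $1\leq j\leq n$. Thus $\mathfrak p$ is $\mathfrak{sp}(V)$ or a maximal parabolic subalgebra.

Since $V$ has no zero weight, (I) gives $\g/\mathfrak p=V$. The weights of $\mathfrak p$ lie in the root lattice, and those of $V$ lie in its other coset in the weight lattice. Hence $\g=\mathfrak p\oplus\mathfrak m$, with $\mathfrak m\cong V$ as a $\mathfrak p$-module and $[\mathfrak m,\mathfrak m]\subseteq\mathfrak p$. A tensor annihilated by a Borel subalgebra is $\mathfrak{sp}(V)$-invariant. There is no nonzero invariant map $\bigwedge^2V\to\mathfrak{sp}(V)$, so $\mathfrak m$ is abelian.

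For a basis $X_i$ of $\mathfrak m$, the functions $\omega(X_i,X_j)$ are therefore constant, and the $X_i$ form a global frame. In this frame each $C_r$ has constant coefficients and is $\mathfrak{sp}(V)$-invariant. So it is a polynomial in $P=\Lambda^{ij}X_i\otimes X_j$, and $\star=\mu\circ G(\nu,P)$.

The three copies $P_{12},P_{13},P_{23}$ of $P$ in a triple product are algebraically independent. Associativity reads
\[
G(P_{12})\,G(P_{13}+P_{23})=G(P_{23})\,G(P_{12}+P_{13}),
\]
and $G(0)=1$. Setting $P_{23}=0$ shows that $G$ is an exponential.
\end{PROOF}

\begin{EXAMPLE}
{\rm On $\mathbb R^{2n}$ the Weyl--Moyal product is invariant under all affine symplectic vector fields, so the bound $n(2n+3)$ is attained. Conjugate it by $\exp(\nu\partial_p^2)$ for one coordinate $p$. The result is invariant under the translations and under the linear symplectic vector fields that commute with $\partial_p$. These span a space of dimension $n(2n+1)$. The first cochain is not antisymmetric, so by Theorem \ref{GapTheo} there are no further symmetries. Hence that theorem is sharp as well.}
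\end{EXAMPLE}

\section{$\g$-invariant Star Products and Quantum Momentum Mappings}\label{InvSec}

Let a Lie algebra $\g$, of any dimension, act on the connected manifold $M$ by symplectic vector fields $\varrho(\xi)$. As in \cite{Xu,MN}, a star product is $\g$-invariant if all $\varrho(\xi)$ are derivations. A quantum Hamiltonian is a linear map $J$ with $\varrho(\xi)=\frac1\nu\ad_\star J(\xi)$. A quantum momentum mapping is a quantum Hamiltonian that also respects the brackets. Its existence implies invariance, so Theorems \ref{MainTheo} and \ref{GapTheo} give:

\begin{DEDUCTION}
Suppose that a faithful action of $\g$ admits a $\g$-invariant differential star product. This is the case, in particular, if it admits a quantum momentum mapping. Then $\dim\g\leq n(2n+3)$, no $\varrho(\xi)$ with $\xi\neq0$ is flat at any point, and $\xi\mapsto j^1_x\varrho(\xi)$ is injective for all $x$ in a dense open set. If $\dim\g>n(2n+1)$, the star product has the form given in Theorem \ref{GapTheo}.
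\end{DEDUCTION}

\begin{EXAMPLE}
{\rm Every symplectic manifold of positive dimension carries a Hamiltonian action of $\mathbb R$ that has a classical momentum mapping but no invariant differential star product. It suffices to take a nonzero real Hamiltonian with support in a small ball. We also recover Tang's theorem \cite{Tan}. The Hamiltonians $p,q,q^2,q^3$ on $\mathbb R^2$ generate $(q-q_0)^2\partial_p$ for every $q_0$, so the $1$-jet map is injective at no point.}
\end{EXAMPLE}

In the analytic case we obtain the analogue of Nomizu's extension theorem for Killing fields \cite{Nom}.

\begin{COROLLARY}
Let $(M,\omega)$ and all cochains of $\star$ be real analytic, and let $M$ be connected and simply connected. Then every element of $\aut(\star)$ is analytic. Every formal vector field at a point that is a derivation of $\star$ is the Taylor series of a unique element of $\aut(\star)$.
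\end{COROLLARY}
\begin{PROOF}
On an analytic Darboux ball the pair $S$ can be chosen analytic, because the Hochschild homotopies and the Poincar\'e lemma used to construct it preserve analyticity. Let $d$ be the dimension of $\Sy_F$ over the field of meromorphic functions on the ball.

By Theorem \ref{CohTheo}, at every point $\mathcal M$ is a free $\mathbb C\{x\}$-module of rank $d$ with an integrable connection. So there are $d$ independent convergent solutions, and by (W) they span all formal solutions. The sheaf of analytic solutions is therefore locally constant.

Being a derivation of $\star$ is an analytic condition at each order in $\nu$, so it persists under continuation. Hence a formal derivation converges and extends along all paths, and thus to $M$. Theorem \ref{MainTheo} i.) gives the remaining statements.
\end{PROOF}

\section*{Outlook and open Problems}

We close with two questions that our methods leave open.
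\begin{enumerate}
\item For Fedosov star products a symmetry is determined by its $1$-jet at every point. In general we have proved this only on a dense open set. The integer $k(n,N)$ that works at all points comes from a compactness argument and is not explicit. We do not know whether $k=1$ always suffices.
\item On Poisson manifolds the statements fail as they stand, as the zero Poisson structure shows. It would be interesting to find the correct version for vector fields tangent to the symplectic leaves.
\end{enumerate}

\end{document}
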